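\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem*{teo*}{Main Theorem}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[teo]{Example}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Bounded and unbounded traffic in the continuous Wardrop model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wardrop equilibrium, Beckmann problem, conjugate points, ray transform}
\subjclass[2020]{49N60, 49Q22, 53C22, 90B20}

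\begin{document}

\begin{abstract}
We study the congested transport model of Carlier, Jimenez and Santambrogio with a prescribed origin--destination plan, where no reduction to a scalar elliptic equation is available. In the plane, for affine travel times, we prove that the equilibrium traffic is locally bounded for every plan whose marginals are in $L^s$ with $s>2$. It can however be discontinuous at almost every point. In high dimension boundedness fails, even in a region containing no origin and no destination.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Theoretical background}
Let $\Omega\subset\R^N$ be the closure of a bounded connected open set with smooth boundary. A traffic pattern is a finite positive measure $Q$ on the Lipschitz paths in $\Omega$. Its \emph{traffic intensity} $i_Q$ is defined by
\[
\int_\Omega\varphi\,di_Q=\int\Big(\int_\gamma\varphi\,ds\Big)\,dQ(\gamma),
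\]
where $s$ is the arclength. Denote by $e_0,e_1$ the two endpoints of a path. Given a convex increasing cost $\HH$ and a finite positive measure $\Pi$ on $\Omega\times\Omega$, called the \emph{plan}, Carlier, Jimenez and Santambrogio \cite{CJS} introduced the problem
\begin{equation}\label{W}\tag{$\mathcal W$}
\min_Q\Big\{\int_\Omega\HH(i_Q)\,dx\ :\ (e_0,e_1)_\#Q=\Pi\Big\}.
\end{equation}
Its solutions are the continuous version of Wardrop's equilibria \cite{Wa}: each traveller takes a shortest path for the congested metric $\xi=\HH'(i_Q)$.

One can weaken the constraint to $(e_1-e_0)_\#Q=T$, so that travellers may exchange their destinations. Brasco and Petrache \cite{BP}, extending \cite{BCS}, proved that the resulting problem is equivalent to Beckmann's problem \cite{Be},
\begin{equation}\label{B}\tag{$\mathcal B$}
\min_V\Big\{\int_\Omega\HH(|V|)\,dx\ :\ -\operatorname{div}V=T,\ V\cdot\nu_\Omega=0\Big\}.
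\end{equation}
The dual of \eqref{B} is a scalar variational problem. The known results on boundedness \cite{BCS,Bra} and continuity \cite{SV,CF} of the traffic are obtained from its Euler--Lagrange equation.

For \eqref{W} one needs a vector field for each origin. The dual problem is then vectorial, with integrand $\HH^*(\sup_a|\nabla u_a|)$. This integrand is neither smooth nor strictly convex, it is not a function of the Euclidean norm of the gradient, and there may be infinitely many components. To our knowledge, no regularity of the optimal intensity beyond the finiteness of the cost has been published. In particular, the following basic question was open: \emph{can an equilibrium have unbounded traffic in a region where origins and destinations do not concentrate?}

\subsection{Goals of the paper}
We show that the answer depends on the dimension. Throughout, $\mu$ is the sum of the two marginals of $\Pi$, and the value of \eqref{W} is assumed to be finite. More precise statements are in Theorem \ref{th:bound}, Example \ref{ex:disc} and Theorem \ref{th:high}.

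\begin{teo*}
Let $Q$ be a solution of \eqref{W}.
\begin{enumerate}
\item[(i)] Let $N=2$ and $\HH(t)=\kappa\,t+t^2/2$ with $\kappa\ge0$. If $\mu\in L^s(U)$ for some open set $U\subset\Omega$ and some $s>2$, then
\[
i_Q\in L^\infty_{\rm loc}(U).
\]
\item[(ii)] Let $\Omega$ be a disc and $\HH(t)=t^2/2$. There is a plan concentrated on $\partial\Omega\times\partial\Omega$ for which every representative of $i_Q$ is discontinuous at almost every point.
\item[(iii)] There is $N_0$ with the following property. Let $N\ge N_0$, let $\Omega$ be the unit ball and let $\HH(t)=t^p/p$ with $1<p<\infty$. There are $\sigma>0$ and a plan concentrated on $\partial\Omega\times\partial\Omega$ for which
\[
i_Q(x)\ge|x|^{-\sigma}.
\]
\end{enumerate}
\end{teo*}

In (i) nothing is assumed on how origins are matched with destinations. The condition $s>2$ is the one needed for a gradient bound in the Poisson equation, and it is sharp. In contrast with (ii) and (iii), the solution of \eqref{B} for $\HH(t)=t^2/2$ is analytic outside the support of $T$ in every dimension. We do not settle the planar problem for non-quadratic costs, nor the dimensions $3\le N<N_0$.

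The idea behind (i) is geometric. A peak of $\xi$ carries positive curvature and focuses geodesics, so long geodesics passing near it cannot be minimizing. However, minimality is known only for the geodesics that travellers use, and their directions may be distributed in a very singular way. The main point is Theorem \ref{th:all}: in the plane, the relation $\xi=\kappa+i_Q$ forces a stability inequality in \emph{all} directions, used or not. This yields an almost monotonicity formula for the averages of $\xi^2$. In high dimension, instead, we find a small set of directions along which geodesics can pass a peak and remain minimizing, and which is still large enough to generate the required intensity.

Several tools come from earlier work. Sobolev estimates by translation of a minimizer are used in \cite{Br,Sa}, and random shifts of paths, controlled by maximal functions, in \cite{AF}. Averaging the second variation over all geodesics is the method of E. Hopf \cite{Ho}, see also \cite{BE}. The recursion for the angular moments is that of \cite{GK}. The system \eqref{CR} is a regularized form of the Pestov--Uhlmann commutator formula \cite{PU}, obtained by making the angle complex as in \cite{BoP}. In (iii) we use Orlov's condition from tomography \cite{Or}, the logarithmic bound for triangular truncation \cite{KP} in its Fourier form, and the approach to ray transforms of \cite{FSU}. Non-Lipschitz minimizers of other vectorial functionals were found in \cite{SY}.

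\subsection{Plan of the paper}
Section \ref{sec:first} contains the first order optimality conditions, and Section \ref{sec:second} the stability inequality. Parts (i) and (ii) are proved in Section \ref{sec:plane}, together with an application to Beckmann's problem with several commodities. Part (iii) is proved in Section \ref{sec:high}, using a fact on ray transforms established in the Appendix.

\section{Well-posedness and first order conditions}\label{sec:first}

Until the end of Section \ref{sec:plane} we take $N=2$ and $\HH(t)=\kappa t+t^2/2$. We start with the existence argument of \cite{CJS}, allowing for a background traffic $j$.

\begin{lm}\label{lm:exist}
Let $0\le j\in L^2(\Omega)$. If some pattern with plan $\Pi$ has intensity in $L^2$, then $\int\HH(i_Q+j)\,dx$ has a minimizer $Q$ among such patterns. Its intensity is unique, and every other such pattern $\widetilde Q$ satisfies
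\begin{equation}\label{VI}
\int_\Omega(\kappa+i_Q+j)\,(i_{\widetilde Q}-i_Q)\,dx\ge0 .
\end{equation}
\end{lm}
\begin{proof}
Parametrize the paths with constant speed. The total length is bounded along a minimizing sequence, which is therefore tight. For continuous $\varphi\ge0$ the map $\gamma\mapsto\int_\gamma\varphi\,ds$ is lower semicontinuous. Hence the intensity of a limit is at most the weak $L^2$ limit of the intensities, and the limit is a minimizer. The rest follows from strict convexity and from the linearity of $Q\mapsto i_Q$.
\end{proof}

\begin{defi}
Let $B\subset\Omega$ be an open disc. A pattern $Q$ with $i_Q\in L^2$ is a \emph{free equilibrium in $B$} if $Q$-a.e.\ path has its endpoints outside $B$ and the function $\xi=\kappa+i_Q$ satisfies
\begin{equation}\label{free}
\int_B\xi\,(i_{\widetilde Q}-i_Q)\,dx\ge0
\end{equation}
for every $\widetilde Q$ with the same plan such that $i_{\widetilde Q}\in L^2$ and $i_{\widetilde Q}=i_Q$ outside $B$.
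\end{defi}

In this section and the next, $Q$ is a free equilibrium in $B$ and $\kappa>0$. We identify $\R^2$ with $\mathbb C$. For $\theta\in\T=\R/2\pi\mathbb Z$ we set
\[
v=e^{\ii\theta},\qquad n=\ii\,e^{\ii\theta},\qquad w=\log\xi .
\]
The gradient $\nabla$ acts on $x$ only, and we write $u_v=v\cdot\nabla u$ and $u_n=n\cdot\nabla u$. Paths are parametrized by arclength, with $\gamma'=e^{\ii\theta}$. The image of $ds\,dQ$ under $(\gamma,\theta)$ is denoted by $f(x,d\theta)\,dx$, so that $f(x,\T)=i_Q(x)$.

\begin{lm}\label{lm:H1}
We have $\xi\in W^{1,2}_{\rm loc}(B)$.
\end{lm}
\begin{proof}
Take $\zeta\in C_c^\infty(B)$ and $e\in\R^2$. Move all the paths by $T_\eps(x)=x+\eps\zeta(x)e$, and let $i_\eps$ be the new intensity. Then
\[
(i_\eps\circ T_\eps)\,\det DT_\eps=\int_\T|DT_\eps\,v|\,f(x,d\theta).
\]
Changing variables, we see that $E(\eps)=\int_B\HH(i_\eps)\,dx$ is $C^2$ near $0$. By \eqref{free} we have $E(\eps)-E(0)\ge\frac12\|i_\eps-i_Q\|^2_{L^2}$. Thus $E'(0)=0$ and $\|i_\eps-i_Q\|_{L^2}\le C|\eps|$. On compact subsets of the interior of $\{\zeta=1\}$ we have $i_\eps=i_Q(\cdot-\eps e)$ for small $\eps$, and the claim follows.
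\end{proof}

\begin{lm}\label{lm:geod}
For $Q$-a.e.\ $\gamma$, the angle $\theta$ is locally absolutely continuous on $\gamma^{-1}(B)$, with $\theta'=w_n$.
\end{lm}
\begin{proof}
Fix $\eta\in C_c^\infty(\R)$, a disc $B'\Subset B$ and a unit vector $e$. Let $\Gamma$ be a Borel set of paths which are defined near $\operatorname{spt}\eta$ and map it into $B'$. Replace each $\gamma\in\Gamma$ by the random path $\gamma+\eps\eta Z$, where $Z$ is uniformly distributed in $B_1(e)$.

We have $\mathbb E|h(x+rZ)|\le4Mh(x)$ for all $r$, where $M$ is the maximal operator. By duality, the new intensity is in $L^2$. Moreover
\[
|r|^{-1}\,\mathbb E\big|\xi(x+rZ)-\xi(x)-r\,\nabla\xi(x)\cdot Z\big|
\]
tends to $0$ as $r\to0$ for a.e.\ $x$, and it is dominated by a multiple of a local maximal function of $|\nabla\xi|$. Dividing \eqref{free} by $\eps$ and letting $\eps\to0^\pm$, we get
\[
\int_\Gamma\int\big(\eta\,\nabla\xi(\gamma)+\eta'\,\xi(\gamma)\,\gamma'\big)\cdot e\,ds\,dQ=0 .
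\]
Since $\Gamma$ is arbitrary, countably many choices of $\eta,B',e$ give $(\xi\gamma')'=\nabla\xi$ on $\gamma^{-1}(B)$ for a.e.\ path. As $|\xi\gamma'|\ge\kappa>0$, the normal component of this equation is the claim.
\end{proof}

We introduce the vector fields
\[
X=v\cdot\nabla+w_n\,\partial_\theta,\qquad Y=n\cdot\nabla-w_v\,\partial_\theta .
\]
They are the components along $v$ and $n$ of the operator $\nabla+(\partial_2w,-\partial_1w)\,\partial_\theta$, which commutes with convolutions in $\theta$.

Let $\XX$ be the class of functions $\psi(x,\theta)$, smooth and $\pi$-periodic in $\theta$, such that every $\partial_\theta^j\psi$ is bounded, is weakly differentiable in $x$, and satisfies
\[
\xi\,|\nabla\partial_\theta^j\psi|\le h_j(x)\qquad\text{for some }h_j\in L^2_{\rm loc}(B).
\]
This class is stable under products, smooth compositions and convolutions in $\theta$. Since $i_Q\in L^2$, smooth approximation shows that the chain rule for a $W^{1,2}_{\rm loc}$ function holds along $Q$-a.e.\ path. Expanding in Fourier series, we find that the derivative of $\psi\in\XX$ along a.e.\ path is $X\psi$.

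For $a\in C^\infty(\T)$ we set
\[
[a](x,\theta)=\frac1{\xi(x)}\int_\T a(\theta'-\theta)\,f(x,d\theta').
\]

\begin{lm}\label{lm:moments}
If $\psi\in\XX$, then $\int_\T\psi\,f(x,d\theta)\in W^{1,2}_{\rm loc}(B)$. If $a$ is $\pi$-periodic, then $[a]\in\XX$. If $a(\cdot+\pi)=-a$, then
\begin{equation}\label{kinetic}
X[a\cos]+Y[a\sin]=0 .
\end{equation}
\end{lm}
\begin{proof}
Integrate the derivative of $\zeta(\gamma)\,a(\theta)$ along the paths, with $\zeta\in C_c^\infty(B)$. There are no endpoint terms, so
\begin{equation}\label{vlasov}
\operatorname{div}\int_\T a\,v\,f(x,d\theta)=\int_\T a'\,w_n\,f(x,d\theta)\qquad\text{in }B.
\end{equation}
Let $f_j=\int e^{2\ii j\theta}f(x,d\theta)$, so that $f_0=i_Q$ and $|f_j|\le\xi$. Since $v\cdot\nabla=e^{\ii\theta}\partial+e^{-\ii\theta}\bar\partial$, the choice $a=e^{\ii(2j+1)\theta}$ gives
\[
|\partial f_{j+1}+\bar\partial f_j|\le(2j+1)\,|\nabla\xi|,\qquad j\ge0 .
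\]
For compactly supported $u\in L^2$ we have $\|\partial u\|_{L^2}=\|\bar\partial u\|_{L^2}$. Starting from Lemma \ref{lm:H1}, we obtain by induction $\|\nabla(\zeta f_j)\|_{L^2}\le C_\zeta(1+j^2)$. The first two statements follow by Fourier expansion.

Now apply \eqref{vlasov} to $a(\cdot-\theta)$ and divide by $\xi$. We get
\[
[a\cos]_v+[a\sin]_n+w_v[a\cos]+w_n[a\sin]=w_n[a'\cos]-w_v[a'\sin].
\]
This is \eqref{kinetic}, because $\partial_\theta[b]=-[b']$.
\end{proof}

\section{A stability inequality in all directions}\label{sec:second}

We first justify the second variation along the paths that are used.

\begin{lm}\label{lm:second}
Let $\phi=\zeta\psi$, where $\zeta\in C_c^\infty(B)$, $\psi\in\XX$ and $\inf\psi>0$. Then
\begin{equation}\label{second}
\int_B\nabla w\cdot\nabla\Big(\xi\int_\T\phi^2f(x,d\theta)\Big)dx\le\int_B\int_\T|X(\xi\phi)|^2\,\frac{f(x,d\theta)}\xi\,dx .
\end{equation}
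\end{lm}
\begin{proof}
Let $Z\in\mathbb C$ be random, with identity covariance and a smooth, radial, compactly supported density $\varrho$. Replace $\gamma$ by $\gamma+\eps\,\phi(\gamma,\theta)\,e^{\ii\theta}Z$. For given $(x,\theta)$, the variable $z=\psi e^{\ii\theta}Z$ has density $\psi^{-2}\varrho(z/\psi)$. The new position and velocity are
\[
x+\eps\zeta(x)z\qquad\text{and}\qquad v+\eps P,\qquad\text{where }P=(X\phi+\ii\,w_n\phi)\,z/\psi .
\]
We have $\xi|P|\le h(x)$ for some $h\in L^2$, and for each $z$ the map $x\mapsto x+\eps\zeta z$ is a diffeomorphism close to the identity. So the new intensity is in $L^2$. Write
\[
\xi(x+\eps\zeta z)=\xi(x)+\eps\,D_\eps,\qquad|v+\eps P|=1+\eps\,v\cdot P+\eps^2R_\eps .
\]
As $\eps\to0^+$ we have $D_\eps\to\zeta\,z\cdot\nabla\xi$ in $L^2_{\rm loc}(dx\,dz)$ and $R_\eps\to\frac12(n\cdot P)^2$, with $0\le R_\eps\le\min\{|P|^2,2|P|/\eps\}$. Since $\mathbb EP=0$, inequality \eqref{free} reads
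\begin{equation}\label{expand}
0\le\int_B\int_\T\mathbb E\Big(\frac{D_\eps}\eps+D_\eps\,v\cdot P+\xi R_\eps+\eps D_\eps R_\eps\Big)f(x,d\theta)\,dx .
\end{equation}
The last term vanishes in the limit, because $\eps\,\xi R_\eps\le\min\{\eps h^2/\kappa,2h\}\to0$ in $L^2$. The second and third terms converge to the integrals of
\[
\xi\,(w_v\,\phi X\phi-w_n^2\phi^2)\qquad\text{and}\qquad\tfrac12\,\xi\,(|X\phi|^2+w_n^2\phi^2).
\]

For the first term, put $m_z=\int_\T\psi^{-2}\varrho(z/\psi)f(x,d\theta)$. This function is even in $z$, and it is bounded in $W^{1,2}_{\rm loc}$ uniformly in $z$ by the proof of Lemma \ref{lm:moments}. Let $G_z(\eps)=\int\xi(x+\eps\zeta z)\,m_z\,dx$. Its derivative is the $L^2$ product of $z\cdot\nabla\xi$ with the image of $\zeta m_z\,dx$ under $x\mapsto x+\eps\zeta z$. Hence $G_z$ is $C^2$, with bounds uniform in $z$, the number $G_z'(0)$ is odd in $z$, and
\[
G_z''(0)=-\int(z\cdot\nabla\xi)\ z\cdot\nabla(\zeta^2m_z)\,dx .
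\]
Integrating in $z$, the first term in \eqref{expand} tends to $-\frac12\int\nabla\xi\cdot\nabla(\int_\T\phi^2f)\,dx$. Altogether,
\[
\int_B\nabla\xi\cdot\nabla\Big(\int_\T\phi^2f\Big)dx\le\int_B\int_\T\xi\,\big(|X\phi|^2+2w_v\,\phi X\phi-w_n^2\phi^2\big)f\,dx .
\]
Adding $\iint\xi|\nabla w|^2\phi^2f\,dx$ to both sides gives \eqref{second}.
\end{proof}

The next result replaces the unknown measure $f/\xi$ by $d\theta$, at the price of a factor $2$. From now on $\iint$ denotes the integral over $B\times\T$ with respect to $dx\,d\theta$.

\begin{teo}\label{th:all}
For every Lipschitz function $\phi$, compactly supported in $B\times\T$ and $\pi$-periodic in $\theta$,
\begin{equation}\label{all}
\iint\nabla w\cdot\nabla(\xi^2\phi^2)\le2\iint|X(\xi\phi)|^2 .
\end{equation}
\end{teo}
\begin{proof}
By mollification we may take $\phi$ smooth. Approximating $|\phi|$ by $\zeta\sqrt{\phi^2+\eps}$, we may assume $\phi=\zeta\psi$, with $\zeta\in C_c^\infty(B)$ and $\psi$ smooth and bounded away from zero. Fix $0<\tau<1$ and set
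\[
k=\frac1{\sin^2+\tau^2\cos^2},\qquad\lambda=2\tau^2k^2\cos^2,\qquad A=[k\cos^2],\qquad g=[k\sin\cos],\qquad\rho=\frac\kappa\xi .
\]
We have $[1]=1-\rho$, so $[k\sin^2]=1-\rho-\tau^2A$. Equation \eqref{kinetic}, with $a=k\cos$ and with $a=k\sin$, gives
\begin{equation}\label{CR}
Yg=-XA,\qquad Xg=\tau^2\,YA-\rho\,w_n .
\end{equation}
A direct computation shows that $(k\sin\cos)'=\lambda-k$. Therefore
\begin{equation}\label{U}
\partial_\theta g+\rho+[\lambda]=U,\qquad\text{where }U=1+(1-\tau^2)A .
\end{equation}
Note that $U\in\XX$ and $U\ge1$. We use the weight $W=\xi^2\phi^2/U$ and the notation $\nabla_\tau=(X,\tau Y)$. The quotient $|\nabla_\tau W|^2/W$ stands for $4|\nabla_\tau\sqrt W|^2$.

\smallskip\noindent\emph{Step 1: the contribution of $\partial_\theta g+\rho$.} Pointwise,
\[
XW\,Yg-YW\,Xg=\det(\nabla W,\nabla g)-\partial_\theta g\,\nabla w\cdot\nabla W+\partial_\theta W\,\nabla w\cdot\nabla g .
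\]
The determinant has zero integral in $x$. Indeed, this holds when $\xi$ is replaced by $\min\{\xi,M\}$ in $W$, and we can let $M\to\infty$ because $|\nabla W|\le\xi h$ and $|\nabla g|\le h/\xi$ with $h\in L^2_{\rm loc}$ independent of $M$. Integrating by parts in $\theta$ and using \eqref{CR}, we get
\[
\iint\nabla w\cdot\nabla(W\partial_\theta g)=\iint\nabla_\tau W\cdot\nabla_\tau A-\rho\,w_n\,YW .
\]
On the other hand, since $0<\rho\le1$,
\[
\nabla w\cdot\nabla(\rho W)=\rho\,\big(w_v\,XW+w_n\,YW-|\nabla w|^2W\big)\le\rho\,w_n\,YW+\frac{|XW|^2}{4W}.
\]
It follows that
\begin{equation}\label{step1}
\iint\nabla w\cdot\nabla\big(W(\partial_\theta g+\rho)\big)\le\iint\nabla_\tau W\cdot\nabla_\tau A+\frac{|\nabla_\tau W|^2}{4W}.
\end{equation}

\smallskip\noindent\emph{Step 2: the contribution of $[\lambda]$.} Let $\widehat W(x,\theta')=\int_\T\lambda(\theta'-\theta)W(x,\theta)\,d\theta$. Then $\widehat W=(\xi\widehat\phi)^2$ with $\widehat\phi$ admissible in Lemma \ref{lm:second}. Evaluating $\lambda,k,\sin,\cos$ at $\theta'-\theta$, we have
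\[
X\widehat W(x,\theta')=\int_\T\lambda\,(\cos XW+\sin YW)\,d\theta,\qquad(\cos XW+\sin YW)^2\le\frac{|\nabla_\tau W|^2}{\tau^2k}.
\]
By the Cauchy--Schwarz inequality,
\[
|X(\xi\widehat\phi)|^2=\frac{|X\widehat W|^2}{4\widehat W}\le\frac12\int_\T k\cos^2\,\frac{|\nabla_\tau W|^2}W\,d\theta .
\]
Thus \eqref{second} yields
\begin{equation}\label{step2}
\iint\nabla w\cdot\nabla(W[\lambda])\le\frac12\iint A\,\frac{|\nabla_\tau W|^2}W .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.} Add \eqref{step1} and \eqref{step2}, and use \eqref{U}:
\[
(1-\tau^2)\iint\nabla w\cdot\nabla(WU)\le\iint\nabla_\tau W\cdot\nabla_\tau U+\frac U2\,\frac{|\nabla_\tau W|^2}W\le\frac12\iint\frac{|\nabla_\tau(WU)|^2}{WU}.
\]
The product $WU=\xi^2\phi^2$ does not depend on $\tau$. Letting $\tau\to0$ gives \eqref{all}.
\end{proof}

\begin{oss}[Geometric interpretation]
For smooth $\xi$, the left-hand side of \eqref{all} is the integral of the Gauss curvature against $(\xi\phi)^2$ and the Liouville measure. With $1$ in place of $2$, the inequality expresses the absence of conjugate points. Step 1 takes care of the unused directions: for $\kappa=0$, the function $[\sin^{-2}]$ is formally a positive Jacobi field along every unused geodesic.
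\end{oss}

\section{Boundedness in the plane}\label{sec:plane}

For a fixed centre $x_0$ we write
\[
\mathcal A(t)=\Big(\frac1{|B_{e^{-t}}|}\int_{B_{e^{-t}}(x_0)}\xi^2\,dx\Big)^{1/2}.
\]

\begin{prop}[Almost monotonicity]\label{pr:mono}
Let $\kappa>0$ and let $Q$ be a free equilibrium in $B_1(x_0)$. There is a universal constant $C$ such that
\[
\mathcal A(t')^2\le\mathcal A(t)^2+C\,t^{-1/4}\mathcal A(0)^2\qquad\text{for all }1\le t\le t'.
\]
\end{prop}
\begin{proof}
Take $x_0=0$. Expanding \eqref{all}, we get
\begin{equation}\label{all2}
\iint2\,\xi_n^2\phi^2+\xi\nabla\xi\cdot\nabla(\phi^2)\le2\iint\xi\,\xi_v\,X(\phi^2)+\xi^2|X\phi|^2 .
\end{equation}
If $\phi$ does not depend on $\theta$, this becomes
\begin{equation}\label{cacc}
\int|\nabla\xi|^2\phi^2\,dx\le\int\xi^2|\nabla\phi|^2\,dx .
\end{equation}
Put $t=-\log|x|$ and let $m(t)$ be the mean of $\xi^2$ on the circle of radius $e^{-t}$. Fix a large $T$ and $t_1\in[T,2T]$, and set $M=\max_{[1,2T]}m$. Using in \eqref{cacc} a cut-off which is affine in $t$ on $[1,T/4]$, we obtain
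\begin{equation}\label{energy}
\int_{\{t>T/4\}}|\nabla\xi|^2\,dx\le\frac{CM}T,\qquad\text{hence}\qquad\int_I|m'|\,dt\le CM\sqrt{\frac{|I|}T}
\end{equation}
for every interval $I\subset[T/4,2T]$.

We now choose a test function which is almost constant along straight lines. Let $\delta=T^{-1/2}$ and
\[
y(x,\theta)=-\tfrac12\log\big((x\cdot n)^2+\delta^2(x\cdot v)^2\big).
\]
The difference $y-t$ depends only on the angle between $x$ and $v$, and it lies in $[0,\log T]$. Also,
\[
|\partial_\theta y|\le\frac1\delta,\qquad\int_\T y_v^2\,d\theta\le\int_\T\frac{\delta^2\,d\theta}{(x\cdot n)^2+\delta^2(x\cdot v)^2}=\frac{2\pi\delta}{|x|^2}.
\]
Together with \eqref{energy}, this gives
\begin{equation}\label{Xy}
\iint_{\{T/4<t<2T\}}\xi^2|Xy|^2\le CM\Big(\delta T+\frac1{\delta^2T}\Big)\le CM\,T^{1/2}.
\end{equation}
Take $\phi^2=a(y)$, where
\[
a(y)=\begin{cases}T^{3/4}\,(2y/T-1)_+^2,&y\le T,\\ T^{3/4}+\min\{y,t_1\}-T,&y\ge T.\end{cases}
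\]
Then $0\le a'\le1$ and $(a')^2\le T^{-3/4}a$. The function $\phi$ is Lipschitz, and its derivatives are supported in $\{T/4\le t\le2T\}$. By \eqref{energy} and \eqref{Xy}, the right-hand side of \eqref{all2} is at most
\[
C\,(M/T)^{1/2}(MT^{1/2})^{1/2}+C\,T^{-3/4}MT^{1/2}\le CM\,T^{-1/4}.
\]

The mean of $\phi^2$ in $\theta$ is a function $\bar a(t)$, so the left-hand side of \eqref{all2} is at least $2\pi^2\int m'\bar a'\,dt$. The difference $\bar a'-1_{[T,t_1]}$ is supported in $[T/4,2T]$. Its absolute value is at most $1$, and at most $4T^{-1/4}$ outside two intervals of length $\log T$. Using \eqref{energy} once more, we conclude that
\begin{equation}\label{block}
m(t_1)\le m(T)+C\,T^{-1/4}\max_{[1,2T]}m,\qquad T_0\le T\le t_1\le2T,
\end{equation}
with $T_0$ universal.

In particular $(1-CT^{-1/4})\max_{[1,2T]}m\le\max_{[1,T]}m$. Enlarge $T_0$ and iterate along $T=2^jT_0$. The product converges, so
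\[
\sup_{[1,\infty)}m\le C\max_{[1,T_0]}m\le C\,\mathcal A(0)^2,
\]
where the last step uses \eqref{cacc} and the trace inequality. Summing \eqref{block} dyadically now gives $m(t')\le m(t)+Ct^{-1/4}\mathcal A(0)^2$ for $1\le t\le t'$. It remains to note that $\mathcal A(t)^2=\int_0^\infty2e^{-2s}m(t+s)\,ds$.
\end{proof}

To deal with origins and destinations, we compare with a free equilibrium.

\begin{lm}\label{lm:comp}
Let $Q$ solve \eqref{W} and let $B_2\subset\Omega$. Suppose that $\mu(B_r(x)\cap B_2)\le L\,r^{1+\alpha}$ for all $x$ and $r$, where $0<\alpha\le1$. Then there is a free equilibrium $Q^*$ in $B_1$ such that
\[
\|i_Q-i_{Q^*}\|_{L^2(B_1)}\le C_\alpha\,L^{1/4}\big(L+\|\xi\|_{L^2(B_2)}\big)^{3/4}.
\]
\end{lm}
\begin{proof}
Write $Q=Q'+Q''$, where $Q''$ is the restriction to the paths having an endpoint in $B_1$. The mass of $Q''$ is at most $L$. Let $Q^*$ be given by Lemma \ref{lm:exist} for the plan of $Q'$ and the background $j=i_{Q''}1_{\Omega\setminus B_1}$. It is a free equilibrium in $B_1$. Test \eqref{VI} for $Q^*$ with $Q'$, and for $Q$ with $Q^*+Q''$. The sum of the two inequalities gives
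\[
\|i_{Q'}-i_{Q^*}\|_{L^2(\Omega)}\le\|i_{Q''}\|_{L^2(B_1)}.
\]
So it is enough to estimate the right-hand side.

Choose $r\in(1,2)$ and $z\in B_1$ uniformly at random. For each path of $Q''$, let $x_-$ and $x_+$ be its first and last points in $\overline{B_r}$, and replace the portion between them by the segments $[x_-,z]$ and $[z,x_+]$. Each of $x_\pm$ is an endpoint of the path or lies on $\partial B_r$. By the area formula for $s\mapsto|\gamma(s)|$, the sum of the distributions of $x_\pm$ is at most $\mu\llcorner B_2+\nu\,dx$, where
\[
0\le\nu\le2\,i_Q\,1_{B_2},\qquad\int\nu\,dx\le2L .
\]
The new segments lie in $B_2$ and have intensity at most $C\,|x|^{-1}*(\mu\llcorner B_2+\nu)$. On $B_2$ we have $|x|^{-1}*(\mu\llcorner B_2)\le C_\alpha L$, while by Young's inequality
\[
\big\||x|^{-1}*\nu\big\|_{L^2(B_2)}\le C\|\nu\|_{L^{4/3}}\le C\,L^{1/2}\|\xi\|_{L^2(B_2)}^{1/2}.
\]
The removed portions contain all the traffic of $Q''$ in $B_1$. Hence \eqref{VI} gives
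\[
\int_{B_1}i_{Q''}^2\,dx\le\int_{B_1}\xi\,i_{Q''}\,dx\le C_\alpha\|\xi\|_{L^2(B_2)}\Big(L+L^{1/2}\|\xi\|_{L^2(B_2)}^{1/2}\Big).\qedhere
\]
\end{proof}

\begin{teo}[Local boundedness]\label{th:bound}
Let $N=2$ and $\HH(t)=\kappa t+t^2/2$ with $\kappa\ge0$. Let $Q$ solve \eqref{W} and let $B_{2R}\subset\Omega$. Suppose that for some $0<\alpha\le1$
\begin{equation}\label{morrey}
\mu(B_r(x)\cap B_{2R})\le L\,r\,(r/R)^\alpha\qquad\text{for all }x\text{ and }r.
\end{equation}
Then, with a constant depending only on $\alpha$,
\begin{equation}\label{Linf}
\|i_Q\|_{L^\infty(B_R)}\le C_\alpha\big(R^{-1}\|i_Q\|_{L^2(B_{2R})}+\kappa+L\big).
\end{equation}
\end{teo}
\begin{proof}
By scaling we take $R=1$. If $i_\kappa$ denotes the optimal intensity for the parameter $\kappa$, then \eqref{VI} gives $\|i_\kappa-i_0\|_{L^2}^2\le\kappa\int i_0$. So we may assume $\kappa>0$.

Fix $x_0\in B_1$ and put $S(t)=L+\max_{[0,t]}\mathcal A$. For $T\ge1$, apply Lemma \ref{lm:comp} to $B_{2e^{-T}}(x_0)$ after rescaling, which replaces $L$ by $Le^{-\alpha T}$. We obtain a free equilibrium in $B_{e^{-T}}(x_0)$ whose averages $\mathcal A^*$ satisfy
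\[
|\mathcal A(t)-\mathcal A^*(t)|\le C_\alpha\,e^{t-T}e^{-\alpha T/4}S(T),\qquad t\ge T.
\]
Let $T_1=(1+\alpha/16)T$ and $T_2=(1+\alpha/8)T$. For $t\le T_2$ this error is at most $C_\alpha e^{-\alpha T/8}S(T)$. For large $T$, Proposition \ref{pr:mono} gives
\[
\mathcal A^*(t)\le\mathcal A^*(T_1)+C_\alpha\,T^{-1/8}\mathcal A^*(T),\qquad t\ge T_1 .
\]
Therefore $S(T_2)\le(1+C_\alpha T^{-1/8})\,S(T_1)$. We iterate along a geometric sequence of ratio $T_2/T_1$ and find $\sup S\le C_\alpha(L+\mathcal A(0))$. Lebesgue's differentiation theorem gives \eqref{Linf}.
\end{proof}

If $\mu\in L^s$ with $s>2$, then \eqref{morrey} holds with $\alpha=1-2/s$. This proves part (i) of the Main Theorem.

\begin{oss}[Sharpness of the exponent]
Let $u$ be compactly supported, smooth away from $0$, and equal to $x_1\log\log(1/|x|)$ near $0$. Then $T=-\Delta u\in L^2$, and $\nabla u$ solves \eqref{B} for $\kappa=0$. By \cite[Theorem 4.5]{BP}, the unbounded function $|\nabla u|$ is the intensity of a pattern with $\mu=|T|$ which is optimal under the weakened constraint, and hence for its own plan.
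\end{oss}

Smirnov's decomposition turns Theorem \ref{th:bound} into a Lipschitz estimate for a vectorial problem, uniform in the number of components.

\begin{coro}[Several commodities]
Let $N=2$, and let $T_1,\dots,T_m$ be measures with zero total mass belonging to the dual of $W^{1,2}(\Omega)$. Let $(V_a)$ minimize $\int_\Omega\HH(\sum_a|V_a|)\,dx$ under the constraints $-\operatorname{div}V_a=T_a$, $V_a\cdot\nu_\Omega=0$. Let $(u_a)$ maximize the dual functional
\[
\sum_a\langle T_a,u_a\rangle-\frac12\int_\Omega\big(\max_a|\nabla u_a|-\kappa\big)_+^2\,dx .
\]
If $\mu=\sum_a|T_a|$ satisfies \eqref{morrey}, then \eqref{Linf} holds for $\sum_a|V_a|$. Moreover $|\nabla u_b|\le\kappa+\sum_a|V_a|$, so every $u_b$ is Lipschitz in $B_R$.
\end{coro}
\begin{proof}
Each $V_a$ is acyclic, since removing a cycle lowers the cost. By \cite[Proposition 4.3]{BP} there is $Q_a$ with marginals $(T_a)_-$, $(T_a)_+$ and intensity $|V_a|$. Let $\Pi_a$ be its plan and $\Pi=\sum_a\Pi_a$. Weighting by $d\Pi_a/d\Pi$, we can split any pattern $\widetilde Q$ with plan $\Pi$ into patterns with plans $\Pi_a$. Their vector intensities $\widetilde V_a$ are admissible and satisfy $\sum_a|\widetilde V_a|\le i_{\widetilde Q}$. Hence $\sum_aQ_a$ solves \eqref{W}, and Theorem \ref{th:bound} applies. The bound on $\nabla u_b$ follows from the primal--dual relation: $(\nabla u_a)$ is a subgradient of $\HH(\sum_a|\cdot|)$ at $(V_a)$.
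\end{proof}

We now prove part (ii).

\begin{exa}\label{ex:disc}
Let $\Omega$ be the unit disc and $\kappa=0$. We claim that for every subharmonic $u\ge0$ on $\R^2$, the function $e^u$ is the optimal intensity of a plan concentrated on $\partial\Omega\times\partial\Omega$.

Let $u_j\downarrow u$ be smooth subharmonic mollifications. The metric $e^{u_j}|dx|$ on $\R^2$ is complete and has nonpositive curvature, so all its geodesics are minimizing. Call $d_j$ its distance. The geodesic flow, in Euclidean arclength, preserves $e^{u_j}dx\,d\theta/2\pi$. Thus the maximal geodesic arcs in the open disc, weighted by the incoming flux of this measure, form a pattern $Q_j$ with intensity $e^{u_j}$. Its plan $\Pi_j$ satisfies $\int d_j\,d\Pi_j=\int_\Omega e^{2u_j}dx$.

Masses and lengths are uniformly bounded, so a subsequence converges to a pattern $Q$ with plan $\Pi$ and $i_Q\le e^u$. If $\widetilde Q$ has plan $\Pi$ and finite cost, then for every $l$
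\[
\int_\Omega e^{u_l}\,i_{\widetilde Q}\,dx\ge\int d_l\,d\Pi=\lim_j\int d_l\,d\Pi_j\ge\lim_j\int d_j\,d\Pi_j=\int_\Omega e^{2u}\,dx .
\]
Letting $l\to\infty$ gives $\|i_{\widetilde Q}\|_{L^2}\ge\|e^u\|_{L^2}$, and the claim follows.

Now take $u(x)=\prod_{j\ge1}|x-x_j|^{2^{-j}}$, with $(x_j)$ dense in $\Omega$. Then $e^u>1$ almost everywhere, but its essential infimum on every open subset of $\Omega$ is $1$. Hence every representative is discontinuous at almost every point. In particular, the exponent $2$ in Lemma \ref{lm:H1}, whose proof also covers $\kappa=0$, cannot be increased in that case.
\end{exa}

\section{Unbounded traffic in high dimension}\label{sec:high}

We write $\Sp$ for the unit sphere of $\R^N$.

\begin{teo}\label{th:high}
There is $N_0$ such that for every $N\ge N_0$ there is a smooth $0$-homogeneous function $\phi\ge0$ on $\R^N\setminus\{0\}$ with the following property. Let $\Omega$ be the unit ball and $\HH(t)=t^p/p$, with $1<p<\infty$. For every sufficiently small $\sigma>0$, the function $|x|^{-\sigma}e^{\sigma\phi(x)}$ is the optimal intensity of a plan concentrated on $\Sp\times\Sp$.
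\end{teo}

The corresponding metric is
\[
\xi_\eps=|x|^{-\eps}e^{\eps\phi},\qquad\eps=(p-1)\,\sigma .
\]
To first order in $\eps$, the cost of the line $b+\R v$ relative to that of $\R v$ is $\eps\,h_v(b)$, where
\[
h_v(b)=\int_\R\phi(b+sv)\,ds-\pi|b|,\qquad v\in\Sp,\ b\in v^\perp .
\]
We want this function to be convex for enough directions $v$.

\begin{lm}\label{lm:walls}
For all large $N$ there are a smooth, even, $0$-homogeneous function $\phi\ge0$, a compact set $K\subset\Sp$, an open neighbourhood $O$ of $K$ in $\Sp$ and a small $\delta>0$ such that:
\begin{enumerate}
\item[(a)] $K$ meets every hyperplane through the origin;
\item[(b)] $\phi$ vanishes on $\Sp$ within distance $3\delta$ of $\pm\overline O$;
\item[(c)] $h_v-|\cdot|$ is convex on $v^\perp$ for every $v\in\overline O$.
\end{enumerate}
\end{lm}
\begin{proof}
In this proof the constants are independent of $m$ and of $N\ge2m$. In $\mathbb C^m\subset\R^N$, with coordinates indexed by $j=1,3,\dots,2m-1$, let
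\[
v(\alpha)=S^{-1/2}\big(j^{-1/2}e^{\ii j\alpha}\big)_j,\qquad S=\sum_j\frac1j,\qquad K=v(\T),\qquad z_\beta=\ii\,v(\beta).
\]
Property (a) holds because $v(\alpha+\pi)=-v(\alpha)$. We have
\[
z_\beta\cdot v(\alpha)=\frac1S\sum_j\frac{\sin j(\alpha-\beta)}j .
\]
The full series equals $\pm\pi/4$, and its tail has squared $L^2$ norm at most $C/m$. Put $\lambda=1/(2S)$, which is of order $1/\log m$. For each $v\in K$, we then have $|z_\beta\cdot v|\ge\lambda$ except for a proportion at most $C_0/m$ of the $\beta$.

Let $\eta$ be a smooth even function, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. We take it to be the fourth power of a smooth function, so that $|\eta'|+|\eta''|\le C\sqrt\eta$. Set
\[
\phi_\beta(x)=\eta\Big(\frac{z_\beta\cdot x}{\lambda|x|}\Big),\qquad\bar\phi=\frac1{2\pi}\int_\T\phi_\beta\,d\beta .
\]
Then $\bar\phi\le C_0/m$ on $K$. Both $F=\phi_\beta$ and, by Jensen's inequality, $F=\bar\phi$ satisfy in operator norm
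\begin{equation}\label{hess}
|D^2F|\le C\,\lambda^{-2}|x|^{-2}\sqrt F .
\end{equation}

Fix orthonormal vectors $v,b,e$ with $v\in K$, and let $\Lambda F=\int_\R\partial_e^2F(b+sv)\,ds$. Suppose that $|z_\beta\cdot v|\ge\lambda$. The function $\phi_\beta$ is an average of the indicators of the sets $\{|z_\beta\cdot x|\le t|x|\}$ with $t\in[\lambda/4,\lambda/2]$. The line $b+\R v$ meets such a set in a segment of length
\[
\frac{2t}c\,\|b\|,\qquad\text{where }c=(z_\beta\cdot v)^2-t^2>0\quad\text{and}\quad\|b\|^2=(z_\beta\cdot b)^2+c\,|b|^2 .
\]
At our unit vector $b$ we have $\|b\|\le1$, and so
\[
\partial_e^2\|b\|=\frac{c\,\big(\|b\|^2+(z_\beta\cdot e)^2\big)}{\|b\|^3}\ge c .
\]
Hence $\Lambda\phi_\beta\ge\lambda/2$. Using \eqref{hess} for the exceptional $\beta$, we get $\Lambda\bar\phi\ge\lambda/4-C\lambda^{-2}/m$ for large $m$.

Let $\Theta$ be smooth and convex, with $\Theta=0$ on $[0,2C_0/m]$ and $\Theta'=1$ on $[3C_0/m,\infty)$. Then $\Theta(\bar\phi)$ vanishes near $\pm K$, and by \eqref{hess}
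\[
\Lambda\,\Theta(\bar\phi)\ge\frac\lambda4-C\,\lambda^{-2}m^{-1/2}.
\]
Fix $m$ so large that the right-hand side is positive. A large multiple $\phi$ of $\Theta(\bar\phi)$ satisfies $\Lambda\phi>\pi+1$ for $v\in K$, and by compactness also for $v$ near $K$. This gives (b) and (c).
\end{proof}

We pass to the nonlinear problem. Let $G=\{y=(v,b):v\in O,\ b\in\Sp\cap v^\perp\}$, with the rotation invariant measure $dy$.

\begin{lm}\label{lm:lines}
For small $\eps\ge0$ and $y\in G$ there is a curve $\gamma^\eps_y=r^\eps_y\,c^\eps_y:(0,\pi)\to\R^N\setminus\{0\}$, with $|c^\eps_y|=1$, each compact arc of which minimizes $\int\xi_\eps\,ds$ among Lipschitz paths with the same endpoints. The functions
\[
c^\eps_y(t)\qquad\text{and}\qquad(\sin t)^{1/(1-\eps)}\,r^\eps_y(t)
\]
are smooth in $(\eps,y,t)$ up to $t=0$ and $t=\pi$. For $\eps=0$ they equal $-v\cos t+b\sin t$ and $1$.
\end{lm}
\begin{proof}
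Fix $v\in O$ and put $\nu=1-\eps$. We construct a calibration $u=|x|^\nu\beta(x/|x|)/\nu$. The equation $|\nabla u|=\xi_\eps$ reads
\begin{equation}\label{eik}
\beta^2+\nu^{-2}|\nabla\beta|^2=e^{2\eps\phi}\qquad\text{on }\Sp .
\end{equation}
Where $\phi=0$, the function $\beta=\pm\cos(\nu d)$ is a subsolution if $d$ is $1$-Lipschitz, and a solution if $|\nabla d|=1$. In the latter case the gradient lines of $u$ project onto those of $d$, which are great circles, and along them
\begin{equation}\label{cone}
|x|^\nu\sin(\nu d)\ \text{ is constant}.
\end{equation}

Start with $\beta=-\cos(\nu\dist(\cdot,-v))$ on the cap of radius $2\delta$ around $-v$, and continue it by characteristics. For $\eps=0$ we get $u=x\cdot v$, and the characteristics on $\Sp$ are the meridians. So for small $\eps$ we get a solution of \eqref{eik} on $\{\dist(\cdot,v)\ge\delta/2\}$, smooth in all the variables.

On the annulus $\{\delta/2\le\dist(\cdot,v)\le2\delta\}$ write $\beta=\cos(\nu d)$. If $\phi$ were identically zero, we would have $d=\dist(\cdot,v)+\eps\pi/\nu$. By the linearized equation $\partial_v\partial_\eps u=\phi-\log|x|$, the presence of $\phi$ adds $\int_\R\phi(x+sv)\,ds$ to $\partial_\eps u|_{\eps=0}$ on this annulus. Hence, for $\omega(b)=v\cos\delta+b\sin\delta$,
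\begin{equation}\label{d}
d(\omega(b))=\delta-\eps\,h_v(b)+O(\eps^2).
\end{equation}

Follow the great circle from $\omega(b)$ in the direction $-\nabla d$ for a length $d(\omega(b))$, and call $q(b)$ the endpoint. The function
\[
F(\eps,b,b')=\dist(\omega(b'),q(b))-d(\omega(b'))
\]
is smooth and vanishes for $\eps=0$. For every $\eps$, it vanishes at $b'=b$ together with its gradient in $b'$. By \eqref{d},
\[
\partial_\eps F(0,b,b')=h_v(b')-q_1\cdot b',\qquad q_1=\partial_\eps q(b)|_{\eps=0}\in v^\perp,
\]
so necessarily $q_1=\nabla h_v(b)$. By (c) we obtain $\partial_\eps F(0,b,b')\ge\frac12|b-b'|^2$, and therefore
\[
F\ge(\eps/2-C\eps^2)\,|b-b'|^2\ge0
\]
for small $\eps$, uniformly in $v$.

Consequently, the $1$-Lipschitz function $\min_b\dist(\cdot,q(b))$ agrees with $d$ on the boundary of the cap of radius $\delta$ around $v$. It decreases with unit speed along each arc from $\omega(b)$ to $q(b)$. We use it to define $d$, and hence $\beta$, inside this cap. The resulting $u$ is continuous on $\R^N$, locally Lipschitz away from the origin, and satisfies $|\nabla u|\le\xi_\eps$.

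Let $c^\eps_y$ be the characteristic leaving $-v$ in the direction $b$, completed by the corresponding arc in the cap and parametrized with constant speed on $[0,\pi]$. Lift it to a gradient line of $u$, with constant $1$ in \eqref{cone} at the initial end, and continue the lift through the cap by \eqref{cone}. Along this curve $du=\xi_\eps\,ds$, which proves minimality. The behaviour at the two ends is read from \eqref{cone}.
\end{proof}

Set $W_\eps(y,t)=|\gamma^\eps_y(t)|^{\sigma-N}\,|\partial_t\gamma^\eps_y(t)|$. By Lemma \ref{lm:lines}, this is a smooth positive function times a power of $\sin t$, and the exponent tends to $N-2$ as $\eps\to0$. Extend it by zero to $t\notin(0,\pi)$. Since $N$ is large,
\begin{equation}\label{Weps}
W_\eps\longrightarrow W_0=(\sin t)^{N-2}\,1_{(0,\pi)}\qquad\text{in }C^2_{\rm loc}(G\times\R).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:high}]
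By Proposition \ref{pr:ray} below, for small $\eps$ there is $0\le g\in C_c(G)$ such that the image of $g\,W_\eps\,dy\,dt$ under $(y,t)\mapsto c^\eps_y(t)$ has density $e^{\sigma\phi}$ on $\Sp$. Give the dilated curves $\lambda\gamma^\eps_y$, $\lambda>0$, the weight $g(y)\,\lambda^{N-2-\sigma}d\lambda\,dy$. The substitution $r=\lambda|\gamma^\eps_y(t)|$ shows that their intensity, tested against $\varphi$, is
\[
\int_G\int_0^\pi g\,W_\eps\int_0^\infty\varphi(r\,c^\eps_y)\,r^{N-1-\sigma}\,dr\,dt\,dy=\int_{\R^N}\varphi\,|x|^{-\sigma}e^{\sigma\phi}\,dx .
\]

These curves are geodesics of $\xi_\eps$, so their curvature is at most $C\eps/|x|$. Thus $|x|^2$ is strictly convex along them, and each meets $\Omega$ in at most one arc. This can happen only for $\lambda\le2$. The arcs therefore form a finite measure $Q$ with endpoints on $\Sp$ and
\[
i_Q=|x|^{-\sigma}e^{\sigma\phi}\in L^p(\Omega),\qquad\HH'(i_Q)=\xi_\eps .
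\]
If $\widetilde Q$ has the same plan, then $\int\xi_\eps\,(i_{\widetilde Q}-i_Q)\,dx\ge0$ by Lemma \ref{lm:lines}. By convexity $Q$ solves \eqref{W}, and by strict convexity every solution has the same intensity.
\end{proof}

\appendix
\section{A ray transform on the sphere}

We keep the notation of Section \ref{sec:high}.

\begin{prop}\label{pr:ray}
For small $\eps$ there is $0\le g\in C_c(G)$ such that the image of $g\,W_\eps\,dy\,dt$ under $(y,t)\mapsto c^\eps_y(t)$ has density $e^{\sigma\phi}$ on $\Sp$.
\end{prop}
\begin{proof}
Fix $0\le\chi\in C_c^\infty(O)$, positive on $K$. For a function $u$ on $G$, let $P_\eps u$ be the density of the image of $\chi(v)\,u(y)\,W_\eps\,dy\,dt$. For $\eps=0$ and $u=1$, the dilated curves in the proof of Theorem \ref{th:high} are families of uniformly distributed parallel lines. So we can normalize $\chi$ to have $P_01=1$. The map $(y,t)\mapsto c^0_y(t)$ is a submersion, hence \eqref{Weps} gives
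\begin{equation}\label{Pconv}
P_\eps u\to P_0u\quad\text{in }C^2(\Sp)\qquad\text{for every smooth }u.
\end{equation}
It is enough to solve $P_\eps u=e^{\sigma\phi}-P_\eps1$ with $u$ continuous and $|u|\le1$ on the support of $\chi$. The right-hand side tends to $0$ in $C^2$.

\smallskip\noindent\emph{Step 1: a normal operator.} Take $0\le\zeta\in C_c^\infty((0,\pi))$ with $\zeta=1$ on $[t_0,\pi-t_0]$, where $t_0$ is small. Set
\[
I_\eps\psi(y)=\int\psi(c^\eps_y(t'))\,\zeta(t')\,dt',\qquad\mathcal N_\eps=P_\eps I_\eps .
\]
For $t'\in\operatorname{spt}\zeta$, the points $\omega=c^\eps_y(t)$ and $c^\eps_y(t')$ are uniformly far from being antipodal. So $c^\eps_y(t')=\exp_\omega(s\vartheta)$, where the unit tangent vector $\vartheta$ and the signed length $s$ are smooth in $(\eps,y,t,t')$. For $\eps=0$ they equal $\partial_tc^0_y(t)$ and $t'-t$, so the map $(y,t,t')\mapsto(\omega,\vartheta,s)$ is a submersion. Therefore
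\[
\mathcal N_\eps\psi(\omega)=\int_{\Sp\cap\omega^\perp}\int_\R\psi(\exp_\omega s\vartheta)\,k_\eps(\omega,\vartheta,s)\,ds\,d\vartheta .
\]
The amplitudes $k_\eps$ are supported in a fixed compact subset of $\{|s|<\pi\}$. By \eqref{Weps} they converge in $C^2$ to the smooth function
\[
k_0(\omega,\vartheta,s)=c\int_0^\pi\chi(-\omega\cos t+\vartheta\sin t)\,(\sin t)^{N-2}\,\zeta(t+s)\,dt,\qquad c>0.
\]

An operator $\mathcal N$ of this form maps $C^{0,1/2}(\Sp)$ to $C^{1,1/2}(\Sp)$, with norm at most $C\|k\|_{C^2}$. Indeed, let $\mathcal N^j$ be its dyadic piece with $|s|\sim2^{-j}$. For $l=1,2$, the $l$-th derivatives of its kernel have integral at most $C\|k\|_{C^2}2^{(l-1)j}$, and $\|\mathcal N^j1\|_{C^2}\le C\|k\|_{C^2}2^{-j}$. Hence
\[
|\nabla^l\mathcal N^j\psi|\le C\,2^{(l-3/2)j}\,\|k\|_{C^2}\,\|\psi\|_{C^{0,1/2}},\qquad l=1,2,
\]
and the bound follows by summation. In particular, $\mathcal N_\eps\to\mathcal N_0$ in operator norm.

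\smallskip\noindent\emph{Step 2: ellipticity.} The operator $\mathcal N_0$ is a classical pseudodifferential operator of order $-1$ (see for instance \cite{FSU}). Its principal symbol at a unit covector $e\perp\omega$ is a positive multiple of $\int_{\vartheta\perp e}k_0(\omega,\vartheta,0)\,d\vartheta$.

By Lemma \ref{lm:walls}(a), the set $\{\chi>0\}\cap e^\perp$ contains a ball of $\Sp\cap e^\perp$ whose radius is independent of $e$. If $t_0$ is small, it thus contains a point $-\omega\cos t+\vartheta\sin t$ with $t_0<t<\pi-t_0$, and then $\vartheta\perp e$. So the symbol is positive. It follows that $\mathcal N_0(C^{0,1/2})$ is the annihilator in $C^{1,1/2}$ of a finite-dimensional space $Z$ of smooth functions.

\smallskip\noindent\emph{Step 3: the cokernel.} Let $\psi\in Z$ be orthogonal to $P_0u$ for all smooth $u$. We claim that $\psi=0$. The hypothesis says that $|x|^{-N}\psi(x/|x|)$ has zero integral on every line which avoids the origin and has direction $v\in\{\chi>0\}$.

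Let $\Psi$ be the finite part extension of this function to $\R^N$. Its Fourier transform $\widehat\Psi(z)$ is the sum of a smooth $0$-homogeneous function and a multiple of $\log|z|$. The distribution $\nabla\Psi$ is integrable at infinity, and its projection onto $v^\perp$ is supported at the origin. By the Fourier slice formula, $z\,\widehat\Psi(z)$ is a polynomial on $v^\perp$. By its behaviour at $0$ and at infinity it is linear, so $\widehat\Psi$ is constant on $v^\perp\setminus\{0\}$.

These hyperplanes cover $\R^N$ by Lemma \ref{lm:walls}(a), and any two of them meet outside the origin. Hence $\widehat\Psi$ is constant, $\Psi$ is supported at the origin, and $\psi=0$.

\smallskip\noindent\emph{Step 4: conclusion.} By Steps 2 and 3, there are smooth functions $u_1,\dots,u_J$ such that
\[
C^{0,1/2}(\Sp)\times\R^J\ni(\psi,a)\longmapsto P_\eps\Big(I_\eps\psi+\sum_ja_ju_j\Big)\in C^{1,1/2}(\Sp)
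\]
is onto for $\eps=0$. By Step 1 and \eqref{Pconv}, this operator is norm continuous at $\eps=0$. So it is onto for small $\eps$, with uniform bounds. We can therefore solve $P_\eps u=e^{\sigma\phi}-P_\eps1$ with $u=I_\eps\psi+\sum_ja_ju_j$ tending to $0$ locally uniformly. The function $g=\chi\,(1+u)$ has the required properties.
\end{proof}

\end{document}
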